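# Optimizing for a perfect entangler beyond two qubits: Functional and size of the target

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal control can target all two-qubit perfect entanglers at once, but the known functionals rely on the Weyl chamber. We derive a functional for subsystems of arbitrary dimensions $d\le n$. It is proportional to the gate infidelity with the nearest perfect entangler and has no false minima on the unitary group. For a qubit coupled to a qudit, it reduces to a singular value problem on two Bloch spheres. It is computable in polynomial time for every fixed $d$, whereas recognizing perfect entanglers in unrestricted dimensions is NP-hard. We also prove a sharp threshold for the size of the target. Perfect entanglers have Haar measure zero if $2(n-1)<(d-1)^2$, and measure $1-O(d/n)$ otherwise.

## I. Introduction

Quantum processors need gates that create entanglement. A gate is a perfect entangler (PE) if it turns at least one product state into a maximally entangled state. For two qubits, the PEs are known completely [1–3]. They form a polyhedron in the Weyl chamber and make up about 85% of all gates [4].

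Watts et al. [5] turned this description into a functional of the local invariants that vanishes exactly on the PEs. It was applied in Ref. [6], and automatic differentiation later allowed the gate concurrence to be optimized directly [7]. These constructions, like recent geometric work [8], concern two qubits. In higher dimensions, Patra [9] gave a criterion for controlled gates, and Cohen [10] solved the different problem in which both parties have ancillas. Random gates in large dimensions are known to produce *nearly* maximal entanglement [11]. To our knowledge, neither an efficiently computable exact functional nor the volume of the PEs has been obtained beyond two qubits.

We address both questions for gates on $\mathbb C^d\otimes\mathbb C^n$. Our functional gives the exact gate fidelity with the nearest PE, Eq. (5). For a qubit coupled to a higher spin or a truncated oscillator, it has the explicit form (7). Its evaluation takes polynomial time for any fixed $d$, and the restriction on $d$ cannot be dropped unless P = NP.

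Such a functional is most valuable when its target is large. We show that the PEs have positive volume precisely when

$$2(n-1)\ge(d-1)^2. \tag{1}$$

Under this condition, equality included, their relative volume is at least $1-Cd/n$ for an absolute constant $C$.

Section II collects the geometry. Section III constructs the functional and determines its cost, and Sec. IV finds the size of the target. Section V gives a summary.

## II. Geometry of bipartite gates

### A. Product states and maximally entangled states

Let $2\le d\le n$, and put

$$N=dn,\qquad \nu=d+n-2,\qquad \kappa=(d^2-1)/2.$$

Condition (1) then reads $\nu\ge\kappa$. States are rays in $\mathbb{CP}^{N-1}$, represented by unit vectors, with the metric $\angle(\chi,\phi)=\arccos|\langle\chi|\phi\rangle|$. The product states form a complex submanifold $\mathcal S$ of complex dimension $\nu$.

Let $\rho(\chi)$ be the reduced state of the first subsystem. The set $\mathcal M$ of maximally entangled states is defined by $\rho=I/d$. Choose $2\kappa$ traceless Hermitian matrices with $\operatorname{tr}\Gamma_k\Gamma_l=d\,\delta_{kl}$. Then $\mathcal M$ is the common zero set of the functions $\langle\chi|\Gamma_k\otimes I|\chi\rangle$. At $\phi\in\mathcal M$, their differentials are $2\operatorname{Re}\langle e_k|\cdot\rangle$, where the vectors $e_k=(\Gamma_k\otimes I)\phi$ are orthonormal and orthogonal to $\phi$. Thus $\mathcal M$ has real codimension $2\kappa$.

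### B. A local invariant

For $U\in U(N)$, let $\theta(U)$ be the smallest angle between $U\mathcal S$ and $\mathcal M$. The Schmidt decomposition gives

$$\cos\theta(U)=\max_{\psi\in\mathcal S,\,\phi\in\mathcal M}|\langle\phi|U|\psi\rangle|
=\max_{\psi\in\mathcal S}\frac{\operatorname{tr}\sqrt{\rho(U\psi)}}{\sqrt d}. \tag{2}$$

This angle is unchanged by local operations and vanishes exactly on the PEs. A Hamiltonian $H$ moves rays at speed at most $\|H\|$, so

$$|\theta(e^{-iH}U)-\theta(U)|\le\|H\|. \tag{3}$$

If $\theta>0$, take an optimal pair in Eq. (2), put $\chi=U\psi$, and choose phases so that $\phi=\cos\theta\,\chi+\sin\theta\,\chi^\perp$. The Hamiltonian $H_U=i(|\chi^\perp\rangle\langle\chi|-|\chi\rangle\langle\chi^\perp|)$ has norm one and rotates $\chi$ towards $\phi$. Together with Eq. (3), this gives

$$\theta(e^{-itH_U}U)=\theta(U)-t,\qquad 0\le t\le\theta(U). \tag{4}$$

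## III. A functional for arbitrary dimensions

### A. Gate fidelity with the nearest perfect entangler

Let $V$ be a PE, with $V\psi=\phi$ for some $\psi\in\mathcal S$ and $\phi\in\mathcal M$. Put $\chi=U\psi$ and $c=|\langle\chi|\phi\rangle|\le\cos\theta(U)$. Since the unitary $VU^\dagger$ maps $\chi$ to $\phi$,

$$VU^\dagger=|\phi\rangle\langle\chi|+Q_\phi VU^\dagger Q_\chi,\qquad Q_\chi=I-|\chi\rangle\langle\chi|.$$

The singular values of $Q_\chi Q_\phi$ are $0$, $c$, and $N-2$ ones. Hence $|\operatorname{tr}U^\dagger V|\le N-2+2\cos\theta$. The PE $V=e^{-i\theta H_U}U$ attains this bound, so

$$F_{\rm PE}(U):=\max_{V\in{\rm PE}}\frac{|\operatorname{tr}U^\dagger V|}{N}=1-\frac2N\,[1-\cos\theta(U)]. \tag{5}$$

For $d=2$, a state at angle $\vartheta$ from $\mathcal M$ has Schmidt coefficients $\cos(\pi/4-\vartheta)$ and $\sin(\pi/4-\vartheta)$. Its concurrence is $\cos2\vartheta$, and the Bloch vector of the qubit has length $\sin2\vartheta$.

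As a check, consider a two-qubit gate whose Weyl coordinates satisfy $c_1+c_2<\pi/2$. Its largest output concurrence is $\sin(c_1+c_2)$ [3]. Equation (5) becomes $\cos^2[(c_1+c_2-\pi/2)/4]$, in agreement with Ref. [5].

### B. Perfect entanglers for a qubit and a qudit

Equation (2) is a nonconvex problem whose number of variables grows with $n$. For $d=2$ and $n\ge3$, the qudit state can be eliminated.

For an input $a\otimes v$, the output Bloch vector $\vec r$ of the qubit has components

$$r_k=\langle v|T_k(a)|v\rangle,\qquad T_k(a)=(\langle a|\otimes I)\,U^\dagger(\sigma_k\otimes I)U\,(|a\rangle\otimes I).$$

Au-Yeung and Poon [12] showed that the pure-state expectation values of any three Hermitian $n\times n$ matrices form a convex subset of $\mathbb R^3$ when $n\ge3$. The set $R_a$ of output Bloch vectors at fixed $a$ is therefore compact and convex. By the separation theorem, its distance from the origin is

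$$h(a)=\max_{|\vec b|\le1}\ \min_{\vec r\in R_a}\vec b\cdot\vec r=\max_{|\vec b|\le1}\lambda_{\min}\big(\vec b\cdot\vec T(a)\big). \tag{6}$$

By homogeneity, the maximum is attained at $\vec b=0$ or on the unit sphere. A unit vector $\vec b$ is the Bloch vector of a qubit state $b$, and

$$\vec b\cdot\vec T(a)=2U_{ba}^\dagger U_{ba}-I,\qquad U_{ba}=(\langle b|\otimes I)\,U\,(|a\rangle\otimes I).$$

Minimizing over $a$, and writing $s_{\min}$ for the smallest singular value, we obtain

$$\boxed{\ \sin2\theta(U)=\max\{0,\,2\Lambda^2-1\},\qquad \Lambda=\min_a\max_b\,s_{\min}(U_{ba}).\ } \tag{7}$$

Thus **a qubit–qudit gate with $n\ge3$ is a PE if and only if $\Lambda\le1/\sqrt2$.**

As an example, couple the qubit isotropically to a spin $(n-1)/2$. This gives $U=P_++e^{i\tau}P_-$, where $P_\pm$ project onto the two values of the total spin. By rotational symmetry we may take $a={\uparrow}$ and $\vec b$ along the $z$ axis in Eq. (6). The block $U_{\downarrow\uparrow}$ is singular, and $U_{\uparrow\uparrow}$ is diagonal with entries $k/n+e^{i\tau}(1-k/n)$ for $k=1,\dots,n$. The gate is therefore a PE exactly when

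$$\sin^2(\tau/2)\ge\frac{n^2}{8\lfloor n^2/4\rfloor}.$$

This is a whole interval around $\tau=\pi$, whereas for two qubits only $\tau=\pm\pi/2$ qualifies.

For $d=2$, the angle also has a symmetry that is not apparent from Eq. (7). Suppose $\theta(U)>0$. Every output $U\psi$ then has a unique leading Schmidt term $g(\psi)$. This defines a continuous map $g:\mathcal S\to\mathcal S$ with $\angle(U\psi,g(\psi))\le\pi/4-\theta(U)$.

Shrinking the second Schmidt term and deforming $U$ to the identity shows that $g$ is homotopic to the inclusion, as a map into $\mathbb{CP}^{N-1}$. The $\nu$th power of the Fubini–Study class has nonzero integral over $\mathcal S$, so $g$ has degree one and is onto. Hence $U^\dagger$ maps every product state to within $\pi/4-\theta(U)$ of $\mathcal S$, that is, $\theta(U^\dagger)\ge\theta(U)$. This inequality is trivial if $\theta(U)=0$. Exchanging the two gates gives

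$$\theta(U^\dagger)=\theta(U).$$

A qubit–qudit gate and its inverse thus create the same maximal entanglement from product states. With ancillas on both sides, this is known to fail [13].

### C. The optimization functional

We define

$$\mathcal D(U)=1-\cos\theta(U)=\min_{\psi\in\mathcal S,\,\phi\in\mathcal M}\big[1-\operatorname{Re}\langle\phi|U|\psi\rangle\big], \tag{8}$$

where the minimum includes the phases of the vectors. This functional is zero on the PEs and positive elsewhere, and Eq. (5) gives $\mathcal D=\frac N2(1-F_{\rm PE})$. By Eq. (4), every local minimum on $U(N)$ is a PE.

As a minimum of affine functions, $\mathcal D$ is concave in the matrix $U$. For any optimal pair at $U$ and any other gate $U'$,

$$\mathcal D(U')\le\mathcal D(U)-\operatorname{Re}\langle\phi|(U'-U)|\psi\rangle.$$

Any pulse update that raises the real part of the single transfer amplitude $\psi\to\phi$ therefore lowers $\mathcal D$ by at least as much. This holds even where $\mathcal D$ is not differentiable.

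If leakage replaces $U$ by a contraction $\tilde U$, we use the right side of Eq. (8) and add the usual population loss $1-\operatorname{tr}(\tilde U^\dagger\tilde U)/N$. Both terms are concave and nonnegative, and their sum vanishes exactly on the unitary PEs.

For a qubit and a qudit with $n\ge3$, a unitary gate is evaluated as follows.

1. Choose a grid of states $a$ that comes within distance $\delta$ of every point of the Bloch sphere.
2. At each grid point, solve Eq. (6), which is a concave maximization in three variables.
3. Take the smallest $h(a)$ as the value of $\sin2\theta$, and insert it in Eq. (8).

To bound the error, fix the optimal $v$. The vector $\vec r$ is then an affine function of the Bloch vector of $a$, and this function maps the unit ball into itself. The second derivative of $|\vec r|^2$ along a great circle is consequently at most $4$. The first derivative vanishes at the optimum, so the grid overestimates $\sin^22\theta$ by at most $2\delta^2$. With the ellipsoid method in step 2, accuracy $\epsilon$ in $\sin^22\theta$ costs $O(\epsilon^{-1}\log\epsilon^{-1})$ diagonalizations of $n\times n$ matrices.

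### D. Cost of evaluation in higher dimensions

Let $U$ be given as a matrix with entries in $\mathbb Q+i\mathbb Q$, and let $U_{ik}$ be its $n\times n$ blocks. The reduced output state is

$$\rho_{ij}=\sum_{k,l}a_k\bar a_l\,\langle v|U_{jl}^\dagger U_{ik}|v\rangle.$$

The largest value of $\operatorname{Re}\operatorname{tr}Y$ over $d\times d$ matrices with $YY^\dagger=\rho$ is $\operatorname{tr}\sqrt\rho$. Thus $\sqrt d\cos\theta\ge t$ exactly when

$$\|a\|^2=\|v\|^2=1,\qquad YY^\dagger=\rho,\qquad \operatorname{Re}\operatorname{tr}Y=t+y^2$$

has a solution with $y$ real. The sum of the squared residuals is a polynomial of degree six in $O(d^4)$ real functions, each of degree at most two in the unknowns.

Grigoriev and Pasechnik [14] treat integer polynomials of degree $r$ in $k$ such functions of $m$ real variables. They decide whether a real zero exists, and find one if so, in $(rm)^{O(k)}$ operations, with bit sizes growing by a factor of the same form. Bisection in $t$ therefore gives $\mathcal D$, **for every fixed $d$, in time polynomial in $n$, the input length and the number of digits**. Imposing $\rho=I/d$ instead decides exactly whether $\mathcal D=0$.

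For unrestricted $d$, consider controlled gates $U=\sum_\alpha|\alpha\rangle\langle\alpha|\otimes V_\alpha$. Here $\rho_{\alpha\beta}=a_\alpha\bar a_\beta\langle V_\beta v|V_\alpha v\rangle$. Hence $U$ is a PE exactly when some unit vector $v$ has pairwise orthogonal images $V_\alpha v$, as noted in Ref. [9].

We encode positive one-in-three satisfiability, which is NP-complete [15]. Given triples covering $\{1,\dots,m\}$, it asks for a subset that meets each triple exactly once. Let $E=\mathbb C^{m+2}$, with coordinates $0,\dots,m+1$. For each triple $\{i,j,k\}$, list the four matrices

$$|i\rangle\langle j|,\quad |i\rangle\langle k|,\quad |j\rangle\langle k|,\quad |i\rangle\langle i|+|j\rangle\langle j|+|k\rangle\langle k|-|0\rangle\langle0|.$$

Call the full list $A_1,\dots,A_r$. Each $A_\alpha^\dagger A_\alpha$ is diagonal with entries 0 or 1. We can therefore append $r^2$ diagonal matrices with entries 0 or 1 so that $\sum_{\alpha=1}^LA_\alpha^\dagger A_\alpha=r^2I$, where $L=r+r^2$.

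Let $\mathbb C^n$ be the direct sum of copies $E_0,\dots,E_L$ of $E$, with embeddings $J_0,\dots,J_L$. Then $J_*=r^{-1}\sum_{\alpha=1}^LJ_\alpha A_\alpha$ is an isometry. We use the following $d=r+3$ unitaries:

- The identity.
- The diagonal gate $V'$ that equals $i$ on coordinates $0,\dots,m$ of $E_0$, equals $-i$ on its last coordinate, and equals $1$ on $E_0^\perp$.
- The reflections $I-(J-J_0)(J-J_0)^\dagger$ for $J=J_1,\dots,J_r,J_*$. Each maps $J_0v$ to $Jv$.

The condition $\langle v|V'|v\rangle=0$ says that $v\in E_0$ and $|v_{m+1}|^2=1/2$. For such $v$, the only orthogonality conditions not automatically satisfied are $\langle J_\alpha v|J_*v\rangle=\langle v|A_\alpha|v\rangle/r=0$ for $\alpha\le r$.

These conditions say that each triple has at most one nonzero coordinate and total weight $|v_0|^2$. Since the coordinates $0,\dots,m$ carry weight $1/2$, we have $v_0\ne0$, and the support of $v$ meets every triple exactly once. Conversely, given such a subset, put equal amplitudes on it and on coordinate 0, with total weight $1/2$, and put the remaining weight on coordinate $m+1$. All conditions then hold.

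The construction has polynomial size, so **recognizing PEs is NP-hard**. Unless P = NP, no functional with the correct zero set can be tested for zero in polynomial time in all dimensions.

## IV. Size of the set of perfect entanglers

Let $\mathcal V_{d,n}$ be the normalized Haar measure of the PEs.

### A. When the volume is positive

The triples $(\psi,\phi,U)\in\mathcal S\times\mathcal M\times U(N)$ with $U\psi=\phi$ as rays form a manifold of dimension

$$2\nu+(2N-2-2\kappa)+[N^2-(2N-2)]=N^2+2(\nu-\kappa).$$

Its projection to $U(N)$ is the set of PEs. Hence $\mathcal V_{d,n}=0$ if $\nu<\kappa$.

Now let $\nu\ge\kappa$. At $\phi\in\mathcal M$, take the complex span of $e_1+ie_2,\ e_3+ie_4,\dots$, together with $e_{2\kappa}$ if $2\kappa$ is odd. Its dimension is $\lceil\kappa\rceil\le\nu$, and the differentials $\operatorname{Re}\langle e_k|\cdot\rangle$ map it onto $\mathbb R^{2\kappa}$. Choose $U$ so that $U\mathcal S$ passes through $\phi$ with a tangent space containing this span. The intersection with $\mathcal M$ is then transverse and survives small changes of $U$. Hence $\mathcal V_{d,n}>0$.

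To show that this volume is close to one, we use the second moment method. Subag [16] used that method to reach the counting threshold for Gaussian polynomial systems. Our equations are neither Gaussian nor independent, so we need estimates specific to $\mathcal S$ and $\mathcal M$.

From now on $\nu\ge\kappa$, which implies $d^2\le4n$ and $d^2\le(4N)^{2/3}$. The letter $C$ denotes absolute constants that may change between occurrences. By enlarging the final constant, we may assume that $n$ is large, so that in particular $n\ge4d$. Put

$$q_0=N^{-2/3},\qquad M=N-\kappa.$$

Then $d^2q_0\le C$ and $M-1\ge3N/4$. We write $q$ for the squared overlap of two states and $(x)_l$ for the rising factorial.

### B. Overlaps of random states

Two independent Haar-random states have overlap density $(N-1)(1-q)^{N-2}$. Let $p(q)$ be the overlap density for two independent, uniformly random points of $\mathcal M$, and define

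$$K(q)=\frac{p(q)}{(N-1)(1-q)^{N-2}}.$$

*Small overlaps in $\mathcal M$.* The overlap amplitude is distributed as $z=\operatorname{tr}W/d$, where $W$ is a $d\times d$ corner of a Haar-random element of $U(n)$. In particular, $\mathbb E\,q=1/N$. For $n\ge2d$, the density of $W$ on the ball $\|W\|<1$ is proportional to $\det(I-W^\dagger W)^{n-2d}$ [17]. The function

$$-\log\det(I-W^\dagger W)-d|z|^2=\|W-zI\|_{\rm HS}^2+\sum_{j\ge2}\frac{\operatorname{tr}(W^\dagger W)^j}{j}$$

is convex. Marginals of log-concave functions are log-concave [18]. Thus the density of $z$ is $e^{-N'|z|^2}$ times a radial log-concave function, where $N'=N-2d^2$. In particular, $p$ is nonincreasing.

The variable $u=\sqrt{N'q}$ consequently has density $2cu\,e^{-u^2-w(u)}$. Here $w$ is convex and nondecreasing, possibly infinite for large $u$, with $w(0)=0$, and $c=p(0)/N'\ge1$. Choose $\gamma\ge0$ so that $2cu\,e^{-u^2-\gamma u}$ is also normalized, and let $m_2(\gamma)$ be its second moment. Since $w(u)/u$ is nondecreasing, the first density lies above the second up to some point and below it afterwards. Therefore

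$$m_2(\gamma)\ge\mathbb E\,u^2=1-2d/n.$$

We have $m_2(0)=1$ and $m_2'(\gamma)=-\operatorname{Cov}_\gamma(u,u^2)<0$. As $d/n$ is small, it follows that $\gamma\le Cd/n$. The normalization $c$ is a smooth function of $\gamma$ that equals one at zero, so $c\le1+Cd/n$. Using $-\log(1-q)\le q+q^2$, we find for $q\le q_0$ that

$$K(q)\le c\,e^{2d^2q+Nq^2}\le1+C\left(d/n+d^2q+Nq^2\right). \tag{9}$$

*Large overlaps in $\mathcal M$.* We compare with a sphere, as is done for minimal submanifolds in Ref. [19]. The maximally entangled unit vectors form an orbit of $U(d)\times U(n)$ of real dimension $2M-1$. The Laplacian of the position vector $\phi$ is normal to this orbit and fixed by the stabilizer of $\phi$. That stabilizer fixes only multiples of $\phi$, and $i\phi$ is tangent, so $\Delta\phi$ is a real multiple of $\phi$. The identity $\Delta\|\phi\|^2=0$ then gives $\Delta\phi=-(2M-1)\phi$.

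For fixed $\phi_0$, the function $x=\operatorname{Re}\langle\phi_0|\phi\rangle$ obeys $|\nabla x|^2\le1-x^2$. Since $\Delta x^{2l}$ has mean zero,

$$(2M-1)\,\mathbb E\,x^{2l}\le(2l-1)\,\mathbb E\big[x^{2l-2}(1-x^2)\big].$$

Induction gives $\mathbb E\,x^{2l}\le(1/2)_l/(M)_l$. Averaging over the phase gives $\mathbb E\,x^{2l}=(1/2)_l\,\mathbb E\,q^l/l!$. Because $p$ is nonincreasing, we conclude that

$$p(q)\,\frac{q^{l+1}}{l+1}\le\int_0^1t^lp(t)\,dt\le\frac{l!}{(M)_l}.$$

Introduce the negative binomial probabilities $\pi_j=(M-1)_j\,q^j(1-q)^{M-1}/j!$, whose mean is $\mu=(M-1)q/(1-q)$. The last inequality becomes

$$p(q)\,\pi_j\le(M-1)(1-q)^{M-1},\qquad j\ge1.$$

For $q\ge q_0$ we have $\mu\ge1$ and $\pi_1\ge\pi_0$. By Markov's inequality, at least half the probability lies on the at most $3\mu$ values $j\le2\mu$. Some $j\ge1$ therefore has $\pi_j\ge1/(6\mu)$. For $q\ge q_0$, this yields

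$$p(q)\le6(M-1)^2(1-q)^{M-2},\qquad K(q)\le6N(1-q)^{-\kappa}. \tag{10}$$

*Overlaps in $\mathcal S$.* For two independent uniform product states, $q=q_1q_2$, where the factors are independent with densities $(d-1)(1-q_1)^{d-2}$ and $(n-1)(1-q_2)^{n-2}$. Hence

$$\mathbb E_{\mathcal S}\,q^j=\frac{j!^2}{(d)_j(n)_j}\le\frac{j!^2}{N^j}. \tag{11}$$

Substitute $q_i=1-(1-t)y_i$. The ratio $\Pr_{\mathcal S}(q>t)/(1-t)^\nu$ becomes the integral of $(d-1)(n-1)y_1^{d-2}y_2^{n-2}$ over the part of the unit square where $y_1+y_2-(1-t)y_1y_2<1$. This region shrinks as $t$ grows. Since $\nu\ge\kappa$, the ratio $\Pr_{\mathcal S}(q>t)/(1-t)^\kappa$ is also nonincreasing. We bound it at $t=q_0$ by Markov's inequality with $j=27$, using $\kappa q_0\le C$:

$$\Pr\nolimits_{\mathcal S}(q>t)\le CN^{-9}(1-t)^\kappa,\qquad t\ge q_0.$$

For $\beta=N^{-2}$, integration by parts now gives

$$\mathbb E_{\mathcal S}\big[(1-q)^{\beta-\kappa}\,\mathbf 1_{q>q_0}\big]\le CN^{-9}\kappa/\beta\le CN^{-6}. \tag{12}$$

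### C. The second moment

Put $\varepsilon=e^{-N^2}$. Choose a uniform product state, and then a uniform ray in the open ball of radius $\varepsilon$ around it. The resulting density $f$, relative to the uniform measure on rays, satisfies $f\le(\sin\varepsilon)^{-2(N-1)}\le(2/\varepsilon)^{2N}$. Define

$$Z(U)=\mathbb E_{\phi\in\mathcal M}\,f(U^\dagger\phi).$$

Its Haar average is one, and $Z(U)>0$ implies $\theta(U)<\varepsilon$. The unitary group acts transitively on pairs of rays with a given overlap, so

$$\mathbb E\,Z^2=\mathbb E_f\,K(q),$$

where the right side refers to two independent states drawn from $f$.

Smoothing cannot increase the moments of $q$. To see this, note that $q^j$ is an invariant positive semidefinite kernel of finite rank. Each irreducible component of $L^2(\mathbb{CP}^{N-1})$ occurs once [20], so $q^j$ is a nonnegative combination of the kernels of the projections onto these components. Averaging over a ball acts on each component as a scalar of modulus at most one. Hence $\mathbb E_f\,q^j\le\mathbb E_{\mathcal S}\,q^j$.

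On the range $1-q\ge\varepsilon^4$, we have $(1-q)^{-\beta}\le e^4$. Also $N^4q^6\ge1$ for $q\ge q_0$. On this range, Eqs. (9) and (10) therefore bound $K$ by

$$G(q)=1+C\left(d/n+d^2q+Nq^2\right)+CN^5q^6(1-q)^{\beta-\kappa}.$$

All Taylor coefficients of $G$ are nonnegative, so $\mathbb E_f\,G\le\mathbb E_{\mathcal S}\,G$. The last term of $G$ contributes at most $C/N$ to $\mathbb E_{\mathcal S}\,G$, by Eq. (11) for $q\le q_0$ and by Eq. (12) for $q>q_0$. Applying Eq. (11) to the other terms gives $\mathbb E_{\mathcal S}\,G\le1+Cd/n$.

By Eq. (10), the remaining range $1-q<\varepsilon^4$ contributes at most

$$\|f\|_\infty\int_{1-\varepsilon^4}^1p(q)\,dq\le(2/\varepsilon)^{2N}\,6N\varepsilon^{3N}\le C/N$$

to $\mathbb E_fK$. Thus $\mathbb E\,Z^2\le1+Cd/n$, and the Cauchy–Schwarz inequality yields

$$\Pr(\theta<\varepsilon)\ge\frac{(\mathbb E\,Z)^2}{\mathbb E\,Z^2}\ge1-Cd/n. \tag{13}$$

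### D. From nearly perfect to perfect entanglers

It remains to show that gates with $0<\theta<\varepsilon$ are rare. Let $P$ be a rank-one projector, and consider the circle $U_t=e^{-itP}U$. For $0\le\alpha\le\varepsilon$, the set $\{t:\theta(U_t)\le\alpha\}$ is a projection of the real algebraic set

$$\|a\|^2=\|v\|^2=1,\qquad \rho(\phi)=I/d,\qquad \operatorname{Re}\langle\phi|U_t|a\otimes v\rangle=\cos\alpha+y^2,$$

with $(\cos t,\sin t)$ as a variable on the unit circle. These equations have degree at most four in $O(N)$ real variables.

Milnor [21] showed that equations of degree at most $r$ in $m$ real variables define a set with at most $r(2r-1)^{m-1}$ components. Each of our sublevel sets thus consists of at most $B=e^{CN}$ arcs. Integrating the number of endpoints over $\alpha$ shows that $\theta_\varepsilon=\min(\theta,\varepsilon)$ has total variation at most $2B\varepsilon$ on the circle. By invariance of the Haar measure, its derivative along the circle satisfies

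$$\mathbb E\,|\partial_P\theta_\varepsilon|\le B\varepsilon/\pi.$$

Now let $P$ run over the $N^2$ projectors onto $|j\rangle$, $(|j\rangle+|k\rangle)/\sqrt2$ and $(|j\rangle+i|k\rangle)/\sqrt2$, with $j<k$. Every Hermitian matrix of norm one is a real combination of them, with coefficients of modulus at most $2N$.

The function $\theta$ is Lipschitz by Eq. (3), hence differentiable almost everywhere. Wherever it is positive, its derivative along $H_U$ is $-1$ by Eq. (4). Almost every gate with $0<\theta<\varepsilon$ therefore obeys $1\le2N\sum_P|\partial_P\theta_\varepsilon|$. Taking averages gives

$$\Pr(0<\theta<\varepsilon)\le N^3e^{CN-N^2}\le C/N.$$

Combining this with Eq. (13) and Sec. IV A, we arrive at

$$\boxed{\ \begin{aligned}
&\mathcal V_{d,n}=0 &&\text{if } 2(n-1)<(d-1)^2,\\
&\mathcal V_{d,n}>0\ \text{ and }\ \mathcal V_{d,n}\ge1-Cd/n &&\text{if } 2(n-1)\ge(d-1)^2.
\end{aligned}\ } \tag{14}$$

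In the second case $d/n\le2/\sqrt n$, so the volume tends to one as $n$ grows, uniformly in $d$. For large $d$, adding a single level to the larger subsystem at the threshold takes the volume from zero to $1-O(1/d)$. For equal subsystems, only qubits and qutrits have PEs of positive volume.

## V. Summary

We have extended the perfect-entangler functional of Watts et al. to all bipartite dimensions. The functional measures the exact gate infidelity, is concave in the gate, and has no false minima on the unitary group. It has an explicit form for a qubit and a qudit, and it is computable in polynomial time whenever the smaller dimension is fixed. Without that restriction, recognizing its zeros is NP-hard.

Equation (14) indicates when the full set of PEs is a useful target. Under condition (1), the target has interior points and, for large $n$, contains nearly all gates. Otherwise it has measure zero, and reaching it exactly requires fine tuning.

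We have not estimated the constant $C$, so for small dimensions Eq. (14) decides only whether the volume is positive. The algorithm for $d\ge3$ has a large exponent and is mainly of theoretical interest. Restricted controls may also create traps that are absent on the full group, and numerical performance for specific Hamiltonians remains to be tested.

## References

[1] Y. Makhlin, Quantum Inf. Process. **1**, 243 (2002).

[2] J. Zhang, J. Vala, S. Sastry, and K. B. Whaley, Phys. Rev. A **67**, 042313 (2003).

[3] B. Kraus and J. I. Cirac, Phys. Rev. A **63**, 062309 (2001).

[4] P. Watts, M. O'Connor, and J. Vala, Entropy **15**, 1963 (2013); M. Musz, M. Kuś, and K. Życzkowski, Phys. Rev. A **87**, 022111 (2013).

[5] P. Watts et al., Phys. Rev. A **91**, 062306 (2015), arXiv:1412.7347.

[6] M. H. Goerz et al., Phys. Rev. A **91**, 062307 (2015).

[7] M. H. Goerz, S. C. Carrasco, and V. S. Malinovsky, Quantum **6**, 871 (2022).

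[8] L. Balada Gaggioli, arXiv:2604.15102.

[9] M. K. Patra, arXiv:2305.17636.

[10] S. M. Cohen, arXiv:1108.4073.

[11] P. Hayden, D. W. Leung, and A. Winter, Commun. Math. Phys. **265**, 95 (2006); J. Chen, Z. Ji, D. W. Kribs, B. Zeng, and F. Zhang, arXiv:1210.1296.

[12] Y.-H. Au-Yeung and Y.-T. Poon, Southeast Asian Bull. Math. **3**, 85 (1979).

[13] N. Linden, J. A. Smolin, and A. Winter, Phys. Rev. Lett. **103**, 030501 (2009).

[14] D. Grigoriev and D. V. Pasechnik, Comput. Complexity **14**, 20 (2005).

[15] T. J. Schaefer, Proc. 10th ACM Symposium on Theory of Computing, 216 (1978).

[16] E. Subag, arXiv:2303.11924.

[17] B. Collins, Probab. Theory Relat. Fields **133**, 315 (2005).

[18] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[19] S.-Y. Cheng, P. Li, and S.-T. Yau, Amer. J. Math. **106**, 1033 (1984).

[20] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984).

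[21] J. Milnor, Proc. Amer. Math. Soc. **15**, 275 (1964).
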